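\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\ucd}{\underline{\operatorname{cd}}}
\newcommand{\ugd}{\underline{\operatorname{gd}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\e}{\underline{\mathrm{E}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}

\title[The proper geometric dimension of the mapping class group]{A short computation of the proper geometric dimension of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aramayona and Mart\'inez-P\'erez proved that the virtual cohomological dimension of the mapping class group of a closed surface is attained by a cocompact classifying space for proper actions. We give a short proof, which treats all genera $g\ge 2$ at once.
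\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group. A classifying space for proper actions, or an $\e G$, is a $G$-CW-complex with finite stabilizers in which every finite subgroup has contractible fixed set. Write $\ugd(G)$ for the least dimension of such a complex. If $G$ is virtually torsion-free, then $\vcd(G)\le\ugd(G)$.

This note concerns the mapping class group $\Gamma_g$ of the closed orientable surface of genus $g$. For $g\ge2$, Harer \cite{harer} showed that $\vcd(\Gamma_g)=4g-5$, and Ji and Wolpert \cite{jw} found a cocompact $\e\Gamma_g$ of dimension $6g-6$ inside Teichm\"uller space $\T_g$. Answering a question of Bridson and Vogtmann \cite{bv}, Aramayona and Mart\'inez-P\'erez closed the gap:

\begin{theorem}[\cite{amp}]\label{main}
For every $g\ge0$, the group $\Gamma_g$ has a cocompact $\e\Gamma_g$ of dimension $\vcd(\Gamma_g)$. In particular, $\ugd(\Gamma_g)=\vcd(\Gamma_g)$.
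\end{theorem}

Their proof rests on the inequality $\vcd(WH)+\lambda(H)\le\vcd(\Gamma_g)$ for finite subgroups $H$, where $WH=N_{\Gamma_g}(H)/H$ and $\lambda(H)$ is the length of the longest chain of subgroups of $H$. For $g\ge 3$ they check it by a case analysis of signatures and orders. For $g=2$ it fails, and they use a spine constructed by Ji \cite{ji} instead. The later work on punctured and non-orientable surfaces \cite{cjls,cjls2} follows the same strategy. In a different direction, Irmer \cite{irmer} has announced an equivariant spine of $\T_g$ of dimension $4g-5$.

Our aim is to give a simpler proof of Theorem \ref{main}. As in \cite{amp}, we compute the Bredon cohomological dimension $\ucd(\Gamma_g)$ and then apply L\"uck's version of the Eilenberg--Ganea theorem:

\begin{theorem}[{\cite[Theorem 13.19]{luck}}]\label{luck}
If $G$ has a cocompact $\e G$ and $\ucd(G)=d\ge3$, then it has a cocompact $\e G$ of dimension $d$.
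\end{theorem}

The new point is to consider only the full stabilizers of points of $\T_g$, rather than all finite subgroups. Among these, $\vcd(WH)$ decreases \emph{strictly} as $H$ grows. Indeed, $\vcd(WH)$ is the complex dimension of the fixed set of $H$, which drops, plus a correction term, which cannot rise (Proposition \ref{drop}). For any virtually torsion-free group with a cocompact $\e G$, such a strict decrease forces $\ucd(G)=\vcd(G)$ (Theorem \ref{criterion}). Lengths of subgroups and orders of cone points play no role, and genus two is not special.

The comparison of $\vcd(WH)$ for nested subgroups goes back to \cite[Proposition 4.2]{amp}, where it comes with extra hypotheses and exceptions. We access $\ucd$ through compactly supported cohomology, following Degrijse and Mart\'inez-P\'erez \cite{dmp}; see \cite{adms} for an application of their formula to lattices. We include proofs of Theorem \ref{luck} and of the half of that formula which we need, so no result of \cite{amp} is assumed.

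\section{Preliminaries}

Let $\Gamma_{h,k}$ and $\T_{h,k}$ be the pure mapping class group and the Teichm\"uller space of a closed orientable surface of genus $h$ with $k$ marked points, where $2h+k>2$. The group $\Gamma_{h,k}$ is virtually torsion-free, and $\T_{h,k}$ is homeomorphic to $\mathbb C^{3h-3+k}$. Throughout, $H<K$ denotes a proper inclusion.

\subsection{Virtual cohomological dimension}

We write Harer's formula so as to display the complex dimension of $\T_{h,k}$.

\begin{theorem}[Harer \cite{harer}]\label{harer}
If $2h+k>2$, then
\[
\vcd(\Gamma_{h,k})=(3h-3+k)+
\begin{cases}
0 & \text{if } h\le 1,\\
h-1 & \text{if } h\ge2 \text{ and } k>0,\\
h-2 & \text{if } h\ge2 \text{ and } k=0.
\end{cases}
\]
\end{theorem}

\subsection{Fixed sets in Teichm\"uller space}\label{fixed}

Let $g\ge2$. We use the following result of Ji and Wolpert.

\begin{theorem}[\cite{jw}]\label{thick}
For small $\varepsilon>0$, the $\Gamma_g$-invariant subspace of $\T_g$ formed by the hyperbolic surfaces with no closed geodesic shorter than $\varepsilon$ is a cocompact $\e\Gamma_g$.
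\end{theorem}

The stabilizer in $\Gamma_g$ of a point of $\T_g$ is the finite group of conformal automorphisms of the corresponding Riemann surface $S$. Given a subgroup $H$ of this stabilizer, let $g_H$ be the genus of $S/H$, let $k_H$ be the number of its branch points, and put
\[
d_H=3g_H-3+k_H.
\]
Since the orbifold $S/H$ is hyperbolic, $2g_H+k_H>2$. We need two classical facts, which identify the fixed set and the group $WH$ with the Teichm\"uller space and, virtually, the mapping class group of this orbifold.

\begin{itemize}
\item[(a)] The fixed set $\T_g^H$ is homeomorphic to $\T_{g_H,k_H}$, and hence to $\mathbb R^{2d_H}$ (Harvey \cite{harvey}).
\item[(b)] The groups $WH$ and $\Gamma_{g_H,k_H}$ have isomorphic subgroups of finite index (Maclachlan--Harvey \cite{mh}; see also \cite[Proposition 2.3]{maher}).
\end{itemize}
By (b) and Theorem \ref{harer},
\begin{equation}\label{bounds}
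d_H+\max\{0,g_H-2\}\ \le\ \vcd(WH)\ \le\ d_H+\max\{0,g_H-1\}.
\end{equation}

\section{Classifying spaces for proper actions}

In this section $G$ is a virtually torsion-free group and $X$ is a cocompact $\e G$. For a finite subgroup $H$ we again write $WH=N_G(H)/H$. Note that $\vcd(WH)=\vcd(N_G(H))\le\vcd(G)$.

A Bredon module is a contravariant functor from the category of orbits $G/H$, with $H$ finite, to abelian groups. The number $\ucd(G)$ is the projective dimension of the constant functor $\Z$, and $\vcd(G)\le\ucd(G)\le\ugd(G)$; see \cite{luck,bln}. The cellular chains $G/H\mapsto C_*(X^H)$ form a bounded resolution $C_*$ of the constant functor by finitely generated free Bredon modules. Thus $\ucd(G)\le d$ if and only if $\Hom(C_*,M)$ is exact in degrees $>d$ for every Bredon module $M$.

We first recall the standard construction behind L\"uck's theorem; compare \cite[Section VIII.7]{brown}, \cite{bln} and \cite[Section 3]{amp}.

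\begin{proof}[Proof of Theorem \ref{luck}]
Let $Y$ be the $(d-1)$-skeleton of $X$. Since $\ucd(G)=d$, the module $P=\ker(C_{d-1}\to C_{d-2})$, given by $G/H\mapsto H_{d-1}(Y^H)$, is projective. So the bounded exact sequence $\cdots\to C_{d+1}\to C_d\to P\to0$ splits, and $P\oplus F$ is finitely generated and free, where $F=C_{d+1}\oplus C_{d+3}\oplus\cdots$. Wedge onto $Y$ an orbit of $(d-1)$-spheres for each basis element of $F$; this replaces $P$ by $P\oplus F$. The fixed sets are $(d-2)$-connected and $d\ge3$, so Hurewicz's theorem lets us attach an orbit of $d$-cells along each basis element of $P\oplus F$. The result is cocompact and $d$-dimensional, and the fixed sets of finite subgroups are simply connected and acyclic, hence contractible.
\end{proof}

By an \emph{isotropy group} we mean the full stabilizer of a point of $X$. These groups have bounded order. For an isotropy group $H$, let $X^{>H}$ be the subcomplex of points whose stabilizer properly contains $H$, and set
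\[
D_H=C_*(X^H,X^{>H}).
\]
This complex has a basis consisting of the cells with stabilizer exactly $H$. It is therefore a bounded complex of finitely generated free $\Z[WH]$-modules.

Let $X_j$ be the subcomplex of points whose stabilizer has order at least $j$. If a cell has stabilizer $K$ of order $j$, then every cell in its boundary either has stabilizer $K$ or lies in $X_{j+1}$. Hence
\begin{equation}\label{strata}
C_*(X_j,X_{j+1})=\bigoplus_{|K|=j}D_K,
\end{equation}
the sum being taken over isotropy groups.

We write $C_c^*$ for finitely supported cellular cochains and $H_c^*$ for their cohomology. The group $N_G(H)$ acts cocompactly on the contractible complex $X^H$, and a torsion-free subgroup $N$ of finite index acts freely. So $H_c^*(X^H)=H^*(N;\Z N)$ by \cite[Proposition VIII.7.5]{brown}, and
\begin{equation}\label{vanish}
H_c^n(X^H)=0\quad\text{for } n>\vcd(WH).
\end{equation}

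The next lemma is one half of \cite[Theorem 1.1]{dmp}; see also \cite[Corollary 2.7]{pp}.

\begin{lemma}\label{compact}
If $H_c^n(X^H,X^{>H})=0$ for all isotropy groups $H$ and all $n>d$, then $\ucd(G)\le d$.
\end{lemma}

\begin{proof}
Let $M$ be a Bredon module. The subcomplexes $X_j$ induce a finite filtration of $\Hom(C_*,M)$. By \eqref{strata}, the associated graded complex is the sum, over conjugacy classes of isotropy groups $H$, of the complexes
\[
\Hom_{WH}\big(D_H,M(G/H)\big)\cong D_H^*\otimes_{WH}M(G/H),
\]
where $D_H^*=\Hom_{WH}(D_H,\Z[WH])$. Now $D_H^*\cong C_c^*(X^H,X^{>H})$ by \cite[Lemma VIII.7.4]{brown}. So $D_H^*$ is a bounded complex of free modules which is exact in degrees $>d$. Working down from the top degree, we see that it is split exact in those degrees, and thus remains exact there after tensoring. Hence $\Hom(C_*,M)$ is exact in degrees $>d$.
\end{proof}

We can now prove our criterion.

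\begin{theorem}\label{criterion}
Suppose that $\vcd(WK)<\vcd(WH)$ whenever $H<K$ are isotropy groups of $X$. Then $\ucd(G)=\vcd(G)$.
\end{theorem}

\begin{proof}
By Lemma \ref{compact}, it suffices to show that every isotropy group $H$ satisfies
\[
H_c^n(X^H,X^{>H})=0\quad\text{for } n>\vcd(WH).
\]
We use downward induction on $|H|$. Filter $X^{>H}$, which may be empty, by the subcomplexes $X^H\cap X_j$ with $j>|H|$. By \eqref{strata}, this gives a finite filtration of $C_c^*(X^{>H})$ whose graded pieces are direct sums of complexes $C_c^*(X^K,X^{>K})$, for isotropy groups $K>H$. By induction these are exact in degrees $>\vcd(WK)$, and so, by hypothesis, in degrees $\ge\vcd(WH)$. The same is then true of $C_c^*(X^{>H})$. Together with \eqref{vanish}, this shows that for $n>\vcd(WH)$ both outer terms of the exact sequence
\[
H_c^{n-1}(X^{>H})\longrightarrow H_c^n(X^H,X^{>H})\longrightarrow H_c^n(X^H)
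\]
are zero.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to check the hypothesis of Theorem \ref{criterion}.

\begin{proposition}\label{drop}
Let $g\ge2$, and let $H<K$ be the stabilizers in $\Gamma_g$ of two points of $\T_g$. Then $\vcd(WK)<\vcd(WH)$.
\end{proposition}

\begin{proof}
Let both groups act on the Riemann surface $S$ given by a point of $\T_g^K$. The set $\T_g^K$ is closed in $\T_g^H$, and it omits any point whose stabilizer is exactly $H$. By (a), it is thus a copy of $\mathbb R^{2d_K}$ embedded as a proper closed subset of $\mathbb R^{2d_H}$. Invariance of domain gives $d_K<d_H$.

Next, $S/H\to S/K$ is a branched cover of degree at least $2$. If $g_K\ge2$, the Riemann--Hurwitz formula gives $g_H-1\ge 2(g_K-1)\ge g_K$. So, whatever the value of $g_K$, we have $\max\{0,g_K-1\}\le\max\{0,g_H-2\}$. By \eqref{bounds},
\[
\vcd(WK)\le d_K+\max\{0,g_K-1\}<d_H+\max\{0,g_H-2\}\le\vcd(WH).\qedhere
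\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $g\ge2$, and let $X\subset\T_g$ be the cocompact $\e\Gamma_g$ of Theorem \ref{thick}. Its isotropy groups are stabilizers of points of $\T_g$, so Proposition \ref{drop} and Theorem \ref{criterion} give $\ucd(\Gamma_g)=\vcd(\Gamma_g)=4g-5$. As $4g-5\ge3$, Theorem \ref{luck} provides the required complex.

The group $\Gamma_0$ is trivial, so a point will do. Finally, $\Gamma_1\cong\mathrm{SL}_2(\Z)\cong\Z/4*_{\Z/2}\Z/6$ has virtual cohomological dimension $1$, and its Bass--Serre tree is a cocompact $\e\Gamma_1$.
\end{proof}

\begin{remark}
Proposition \ref{drop} is false for arbitrary finite subgroups. The Klein quartic has nested groups of automorphisms of orders $7$ and $21$, with signatures $(0;7,7,7)$ and $(0;3,3,7)$, and $\vcd(WH)=0$ for both. This example also shows that the number of branch points need not drop when the quotient genus is unchanged, contrary to the last assertion of \cite[Lemma 2.3]{amp}.
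\end{remark}

\begin{remark}
Theorem \ref{thick} and facts (a) and (b) also hold for the full mapping class group of a surface with $n$ punctures, $2g+n>2$, once the punctures of $S/H$ are counted in $k_H$. The argument above then applies unchanged. It gives $\ucd=\vcd$ for these groups, and recovers the main theorem of \cite{cjls} whenever $\vcd\ge3$, without any classification of finite group actions.
\end{remark}

\end{document}
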